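\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{\bf Minimax estimation of the drift of a stable-driven stochastic equation on a fixed time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
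We consider a stochastic equation in $\R^d$ driven by a symmetric $\alpha$-stable L\'evy process and observed at the times $j/n$ of $[0,1]$. The drift is an unknown function with H\"older regularity $s$, and the scale coefficient is an unknown Lipschitz function. We determine the minimax rate for estimating the drift along the trajectory, for every $\alpha\in(0,2)$, $d\geq1$ and $s>0$. This rate is $n^{-(2/\alpha-1)s/(2s+D)}$ with $D=\min(d,\max(\alpha,1))$, up to two exceptions: a logarithmic factor is gained for the scalar Cauchy noise, and the rate saturates at $n^{-s}$ when $\alpha(1+s)\leq1$. In particular, it is the same in all dimensions $d\geq2$. The optimal estimator is obtained from a local convex contrast, based on the stable approximation of the transitions.

\medskip\noindent
\textbf{MSC $2020$}. 60G52; 60H10; 62C20; 62G05; 62M05.

\noindent
\textbf{Key words}: drift estimation; high-frequency data; minimax rate; nonparametric inference; stable process; stochastic differential equation.

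\section{Introduction}

Dynamics subject to heavy-tailed shocks, in finance, physics or population biology, are often described by the equation
\begin{equation}\label{E:sde}
X_t=X_0+\int_0^t b(X_u)\,du+\int_0^t\sigma(X_{u-})\,dL_u ,
\end{equation}
where $L$ is an $\alpha$-stable L\'evy process in $\R^d$ and $0<\alpha<2$. We suppose that $X$ is observed at the times $t_j=j/n$, $0\leq j\leq n$. If $L$ were a Brownian motion, Girsanov's theorem would rule out any consistent estimation of $b$ from these data. With a stable noise, a finite-dimensional drift parameter can be recovered with an error of order $n^{1/2-1/\alpha}$. The question addressed here is what can be recovered, and how fast, when $b$ is only known to have H\"older regularity $s$. Since the data concern $b$ only where the process goes, the quantity to estimate is $b(X_t)$, $t\in[0,1]$.

Let us first recall what is known. On a fixed time interval, the existing theory is parametric. Stable quasi-likelihood methods are developed in Masuda \cite{Ma} and Cl\'ement and Gloter \cite{CG}, and they are extended to the stable Cox-Ingersoll-Ross process by Bayraktar and Cl\'ement \cite{BC}. Recently Kulyk and Masuda \cite{KM} studied the least absolute deviation estimator of a drift parameter, for $\alpha\in(0,2)$ and an unknown scale. Nonparametric results are available in long time. For scalar ergodic equations with stable noise, Long and Qian \cite{LQ} analyse the Nadaraya-Watson estimator, and Song and Lin \cite{SL} the local linear one. For multivariate jump diffusions, classical nonparametric rates are obtained by Dexheimer \cite{De} and by Noguchi and Ogihara \cite{NO}, whose lower bound is proved for a Brownian plus compound Poisson noise. To our knowledge, no nonparametric upper or lower bound for the drift of \eqref{E:sde} is known on a fixed interval, even for $d=1$.

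We solve this problem for symmetric noise. With $D=\min(d,\max(\alpha,1))$, we prove that the minimax rate is
\begin{equation}\label{E:rate}
r_n=\begin{cases}
n^{-\left(\frac2\alpha-1\right)\frac{s}{2s+D}} & \text{if } \alpha(1+s)>1 \text{ and } (\alpha,d)\neq(1,1),\\[1mm]
(n\ln n)^{-\frac{s}{2s+1}} & \text{if } \alpha=d=1,\\[1mm]
n^{-s} & \text{if } \alpha(1+s)\leq1 .
\end{cases}
\end{equation}
The ambient dimension is thus replaced by the dimension $D<2$ of the range of a stable process with non-zero drift. No ergodicity is required, the spectral measure of $L$ may be singular, and the solution of \eqref{E:sde} need not be unique.

Our starting point is the idea used in \cite{BC}, after \cite{Ma,CG}: once centred by the drift and multiplied by $n^{1/\alpha}$, an increment of $X$ is close to a stable variable, and the error is small enough to be summed inside an estimating function. We use this approximation locally. The drift is then fitted by a polynomial in the manner of robust local regression \cite{FHT}, with a convex contrast as in \cite{KM}. Two difficulties arise that have no parametric counterpart. First, the design is the trajectory itself, and for $\alpha<1$ it concentrates around an unknown curve. We handle this with a space of polynomials in time and space that is invariant under shears. Second, the lower bound concerns the exact transitions, and the region where the loss is measured depends on the drift. We handle this by isolating $d$ conditionally Gaussian jumps in each time step and by weighting Assouad's lemma with occupation times.

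Section \ref{S:prelim} introduces the model and the stable approximation. The estimating functions, and the two limit theorems that they require, are given in Section \ref{S:EF}. Section \ref{S:main} states the upper and the lower bound, and all proofs are in Section \ref{S:proofs}.

The letters $c$ and $C$ stand for positive constants that may change from line to line. They do not depend on $n$ or on the solution under study.

\section{Preliminaries}\label{S:prelim}

Let $L$ be a symmetric L\'evy process in $\R^d$, without Gaussian part, with L\'evy measure
\[
\nu(A)=\int_{S^{d-1}}\int_0^\infty\one_A(r\theta)\,\frac{dr}{r^{1+\alpha}}\,\mu(d\theta).
\]
Here $\mu$ is a finite symmetric measure whose support spans $\R^d$. Isotropic processes and processes with independent coordinates are both included. We fix $s>0$ and $K\geq2$, and we set $\ell=\lceil s\rceil-1$ and $\bar\alpha=\max(\alpha,1)$.

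\begin{assumption}\label{A:coef}
The function $b:\R^d\to\R^d$ and its derivatives up to order $\ell$ are bounded by $K$, and the derivatives of order $\ell$ are $(s-\ell)$-H\"older with constant $K$. The function $\sigma:\R^d\to\R^{d\times d}$ is $K$-Lipschitz, with $\|\sigma\|\leq K$ and $\|\sigma^{-1}\|\leq K$.
\end{assumption}

We denote by $\mathcal X$ the class of all weak solutions of \eqref{E:sde} on $[0,\infty)$, with any initial law and any coefficients satisfying Assumption \ref{A:coef}. Thus $X$ is adapted to a filtration $(\F_t)$ for which $L$ is a L\'evy process. Uniqueness may fail in $\mathcal X$ when $s<1-\alpha$ (see \cite{TTW}) and is not used. The class is preserved by a shift at a bounded stopping time, so the bounds below also hold conditionally on the past of such a time. The notation $O_P$ is always uniform over $\mathcal X$: $Y_n=O_P(a_n)$ means that $\lim_{M\to\infty}\limsup_n\sup_{\mathcal X}\PP(|Y_n|>Ma_n)=0$. The same convention applies to $o_P$.

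The first result describes the noise.

\begin{prop}\label{P:noise}
(i) On a suitable probability space with a sub-$\sigma$-field $\mathcal G$, we can write
\[
L_u=R_u\zeta+\tilde L_u,\qquad u\in[0,1],
\]
where $R$ and $\tilde L$ are c\`adl\`ag and $\mathcal G$-measurable, $\|R_u\|\leq C$ and $R_1=Id$. Given $\mathcal G$, the vector $\zeta$ is centred Gaussian, and its covariance $\Sigma$ satisfies $\E\|\Sigma^{-1}\|^p<\infty$ for all $p>0$.

(ii) If $\alpha<1$, the total variation $V=\sum_{u\leq1}|\Delta L_u|$ satisfies $\PP(V>\lambda)\leq C\lambda^{-\alpha}$ and
\[
\E\Big(\frac{V}{1+|L_1|}\Big)^p<\infty,\qquad 0<p<1 .
\]
\end{prop}

By (i), the density $\varphi$ of $L_1$ is a mixture of Gaussian densities. It is therefore positive, continuous and bounded, and its gradient is bounded and integrable.

We write $\Delta^n_jX=X_{t_{j+1}}-X_{t_j}$ and
\[
\xi_j=n^{1/\alpha}\Delta^n_jL,\qquad \eta_j=\sigma(X_{t_j})\xi_j .
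\]
The variable $\xi_j$ is independent of $\F_{t_j}$ and has the law of $L_1$. The error of the stable approximation on the $j$-th step will be controlled by
\[
e_j=n^{1/\alpha-1}\sup_{u\in[t_j,t_{j+1}]}\Big|\int_{t_j}^u\sigma(X_{v-})dL_v\Big|
+n^{1/\alpha}\Big|\int_{t_j}^{t_{j+1}}\big(\sigma(X_{v-})-\sigma(X_{t_j})\big)dL_v\Big| .
\]

\begin{prop}\label{P:approx}
(i) Let $H$ be a bounded predictable matrix process. Set $N^*_t=\sup_{u\leq t}|\int_0^uH_vdL_v|$ and $A_t=\int_0^t\|H_v\|^\alpha dv$. For $\lambda>0$ and $0<p<\alpha$,
\[
\PP(N^*_t>\lambda)\leq C\lambda^{-\alpha}\E A_t,\qquad \E(N_t^*)^p\leq C_p\E A_t^{p/\alpha}.
\]
In particular $\E\sup_{u\leq t}|X_u-X_0|^p\leq C_p\,t^{p/\bar\alpha}$ for $t\leq1$.

(ii) For every $\alpha\in(0,2)$,
\[
\E\Big(1\wedge\frac{e_j}{1+|\eta_j|}\,\Big|\,\F_{t_j}\Big)\leq\frac{C}{\sqrt n}.
\]
\end{prop}

Part (i) is classical, see \cite{RW}. Part (ii) plays the role of the $L^p$ approximation of the rescaled increments in \cite{BC}. It bounds a relative error, which allows us to reach all values of $\alpha$.

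\section{Estimating functions and limit theorems}\label{S:EF}

The parameters fall into three cases, which we call transient, recurrent and saturated:
\begin{itemize}
\item[(T)] $\alpha(1+s)>1$, and either $d\geq2$ or $\alpha<1$ (then $D=\bar\alpha$);
\item[(R)] $d=1$ and $\alpha\geq1$ (then $D=1$);
\item[(S)] $\alpha(1+s)\leq1$.
\end{itemize}
With $r_n$ given by \eqref{E:rate}, we define
\[
h=r_n^{1/s},\qquad
\tau=\begin{cases}h\ln n&\text{if }\alpha=d=1,\\ h^D&\text{otherwise,}\end{cases}
\qquad m=\lceil n\tau\rceil .
\]
We think of $h$ as a bandwidth, of $\tau$ as the time spent within distance $h$ of a visited point, and of $m$ as the corresponding number of observations. In cases (T) and (R), a direct computation gives
\begin{equation}\label{E:balance}
n^{1/\alpha-1}h^s=(n\tau)^{-1/2},\qquad\tau\to0,\qquad m\to\infty,\qquad n^{1/\bar\alpha}h\to\infty .
\end{equation}
In the three cases we have, for $n$ large,
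\begin{equation}\label{E:order}
h\geq n^{-1/\bar\alpha},\qquad r_n\geq n^{-1/\alpha}.
\end{equation}

Let $q=\lfloor1/\alpha\rfloor$ in case (T) and $q=0$ in case (R). We fit the drift in the space
\[
\mathcal P=\operatorname{span}\big\{(u,x)\mapsto u^jx^k:\ k\in\mathbb N^d,\ |k|\leq\ell,\ 0\leq j\leq q(\ell-|k|)\big\}.
\]
It contains all polynomials in $x$ of degree at most $\ell$, and reduces to them if $q=0$. It is invariant under translations and dilations of $u$ and under invertible linear maps of $x$. Expanding the powers, we see that it is also invariant under the shears
\begin{equation}\label{E:shear}
(u,x)\mapsto(u,x-\bar x(u)),\qquad\bar x\text{ a polynomial of degree at most }q .
\end{equation}
For $Q\in\mathcal P^d$ and a set $I$ of indices, the rescaled residuals and the contrast are
\begin{equation}\label{E:contrast}
z_j(Q)=n^{1/\alpha}\Big(\Delta^n_jX-\frac1nQ(t_j,X_{t_j})\Big),\qquad
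\Gamma_I(Q)=\sum_{j\in I}\rho(z_j(Q)),
\end{equation}
where $\rho(z)=\sqrt{1+|z|^2}$. Compared with the stable quasi-likelihood, this contrast has the advantage of being convex and of not involving $\sigma$. The associated estimating function is built on $\psi=\nabla\rho$, which is odd and bounded by one. Since $\psi(z)$ is a projection of the unit vector $(1,z)/|(1,z)|$, we have
\begin{equation}\label{E:psi}
|\psi(z+e)-\psi(z)|\leq3\Big(1\wedge\frac{|e|}{1+|z|}\Big).
\end{equation}

The first limit theorem controls the minimizers of such contrasts for a random design.

\begin{thm}\label{T:convex}
Let $m\to\infty$ and let $I\subset\{0,\dots,n-1\}$ be a random set such that $|I|\leq Cm$ and $\{j\in I\}\in\F_{t_j}$. Let $y_j$ be $\F_{t_j}$-measurable vectors of a fixed dimension, and let $z_j$ be random vectors in $\R^d$. Denote by $\lambda_n$ the smallest eigenvalue of $m^{-1}\sum_{j\in I}y_jy_j^T$ and assume that
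\begin{align}
&\max_{j\in I}|y_j|=O_P(1),\qquad1/\lambda_n=O_P(1),\label{E:condA}\\
&\sum_{j\in I}|\psi(z_j)-\psi(\eta_j)|=O_P(\sqrt m).\label{E:condB}
\end{align}
Then any matrix minimizing $A\mapsto\sum_{j\in I}\rho(z_j-Ay_j)$ is $O_P(m^{-1/2})$.
\end{thm}

The second one shows that, in case (R), the returns of the process provide enough observations near a visited point.

\begin{thm}\label{T:occ}
Consider case (R), and fix $a\geq0$ and $T_1>0$. Let $\mathcal N_n$ be the number of indices $j$ such that $t_j\leq T_1$ and $X_{t_j}\in X_0+h[a,a+1]$. Then $m/\mathcal N_n=O_P(1)$.
\end{thm}

\section{Main results}\label{S:main}

\subsection{Upper bound}

Let $t\in[0,1)$, $i=\lfloor nt\rfloor$ and $\vartheta=nt-i$. We first define local fits $\hat g_j$, $j=i,\dots,i+\ell$.
\begin{itemize}
\item In case (T), we take $I=\{i,\dots,i+m-1\}$.
\item In case (R), we take $I=I_0\cup\dots\cup I_\ell$. The set $I_k$ consists of the first $m$ indices $j\in[i,n-1]$ such that $X_{t_j}\in X_{t_i}+h[2k,2k+1]$, or of all these indices if there are fewer than $m$.
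\end{itemize}
In both cases, $\hat Q$ is the minimizer of $\Gamma_I$ over $\mathcal P^d$ with smallest norm, and $\hat g_j=\hat Q(t_j,X_{t_j})$. In case (S), no smoothing is needed and $\hat g_j=n\Delta^n_jX$.

These fits estimate averages of the drift over one time step, and it remains to undo the averaging. There are unique weights $c_0(\vartheta),\dots,c_\ell(\vartheta)$, bounded on $[0,1]$, such that
\begin{equation}\label{E:weights}
\sum_{j=0}^\ell c_j(\vartheta)\int_j^{j+1}P(v)\,dv=P(\vartheta)
\end{equation}
for every polynomial $P$ of degree at most $\ell$. Indeed, if the $\ell+1$ integrals vanish, then $P$ has $\ell+1$ zeros. Our estimator of $b(X_t)$ is
\[
\hat\beta_t=\sum_{j=0}^\ell c_j(\vartheta)\,\hat g_{i+j},
\]
with $\hat\beta_t=0$ if the construction calls for observations after time $1$. It depends on $(\alpha,s)$ but not on $\sigma$, $\mu$ or $K$.

\begin{thm}\label{T:upper}
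Let $\alpha\in(0,2)$, $d\geq1$ and $s>0$. For every $T<1$,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_{\mathcal X}\ \sup_{t\leq T}\PP\big(|\hat\beta_t-b(X_t)|>Mr_n\big)=0 .
\]
Consequently
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_{\mathcal X}\int_0^1\PP\big(|\hat\beta_t-b(X_t)|>Mr_n\big)\,dt=0 .
\]
\end{thm}

\subsection{Lower bound}

An estimator $\tilde\beta$ is any measurable function of $t$ and of $(X_{t_j})_{0\leq j\leq n}$.

\begin{thm}\label{T:lower}
Let $\alpha\in(0,2)$, $d\geq1$ and $s>0$. There exists $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\tilde\beta}\ \sup_{\mathcal X}\int_0^1\PP\big(|\tilde\beta_t-b(X_t)|>cr_n\big)\,dt\geq c .
\]
This remains true if the supremum is restricted to $X_0=0$, $\sigma=Id$ and $b\in\mathcal C^\infty$. If $\alpha(1+s)>1$, it also remains true when $dt$ is replaced by the uniform distribution on $\{t_0,\dots,t_{n-1}\}$.
\end{thm}

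Together, the two theorems show that $r_n$ is the minimax rate, the risk being measured in probability as in Stone \cite{St}. They also show that knowing $\sigma$ to be the identity does not improve the rate.

\begin{rem}
When $s\to\infty$, the exponent in \eqref{E:rate} tends to the parametric exponent $1/\alpha-1/2$. For $s=2$ and $\alpha=3/2$, the rate is $n^{-2/15}$ if $d=1$ and $n^{-4/33}$ for all $d\geq2$. The gain in dimension one comes from the returns of the process, as for the estimation of a diffusion coefficient \cite{FZ}. For $s=2$ and $\alpha=1/2$, the rate is $n^{-6/5}$ in every dimension. This is smaller than the sampling step, which explains the correction \eqref{E:weights}. In case (S) the obstruction is no longer the noise: the drift can oscillate between two observations without changing them.
\end{rem}

\begin{rem}
The symmetry of $L$ is used to centre $\psi(\eta_j)$ without knowing $\sigma$. We do not treat skewed noise, adaptation to $(\alpha,s)$ or sharp constants.
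\end{rem}

\section{Proofs}\label{S:proofs}

\subsection{Proof of Proposition \ref{P:noise}}

Let $(Z_k)$ be independent standard Gaussian variables and $(U_k)$ independent uniform variables on $[0,1]$. Let $(\gamma_k,\theta_k)$, with $\gamma_1>\gamma_2>\dots$, be the points of a Poisson measure with intensity $(\E|Z_1|^\alpha)^{-1}r^{-1-\alpha}dr\,\mu(d\theta)$. The three families are independent. The points $\gamma_kZ_k\theta_k$ have intensity $\nu$, so we have the LePage representation (see \cite{Ro})
\[
L_u=\sum_{k\geq1}\gamma_kZ_k\theta_k\one_{U_k\leq u},\qquad u\in[0,1].
\]

(i) Choose $d$ linearly independent points in the support of $\mu$, and disjoint neighbourhoods $S_1,\dots,S_d$ of these points. If the neighbourhoods are small, every matrix whose $j$-th column lies in $S_j$ has an inverse of norm at most $C$. Let $k_j$ be the first index such that $\theta_{k_j}\in S_j$, and let $\Theta$ have columns $\theta_{k_j}$. Let $\mathcal G$ be generated by all the variables except $Z_{k_1},\dots,Z_{k_d}$, and set
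\[
\zeta=\sum_{j=1}^d\gamma_{k_j}Z_{k_j}\theta_{k_j},\qquad R_u=\Theta\operatorname{diag}(\one_{U_{k_j}\leq u})\Theta^{-1}.
\]
Then $L-R\zeta$ is $\mathcal G$-measurable and $\|\Sigma^{-1}\|\leq C\max_j\gamma_{k_j}^{-2}$. We conclude by noting that each $\gamma_{k_j}^{-\alpha}$ is an exponential variable.

(ii) The variable $V=\sum_k\gamma_k|Z_k|$ is positive $\alpha$-stable, which gives the tail bound. Given $(\gamma_k,\theta_k)_k$, the variable $\theta_1\cdot L_1$ is centred Gaussian with variance at least $\gamma_1^2$. Hence $\E(\gamma_1/|L_1|)^p<\infty$ for $p<1$. Given $\gamma_1$, the variable $\sum_{k\geq2}\gamma_k|Z_k|/\gamma_1$ is a Poisson sum whose $j$-th cumulant is $C_j\gamma_1^{-\alpha}$. Hence $V/\gamma_1$ has moments of all orders, and H\"older's inequality ends the proof.

\subsection{Proof of Proposition \ref{P:approx}}

(i) The expected number of jumps with $\|H_v\||\Delta L_v|>\lambda$ is $C\lambda^{-\alpha}\E A_t$. By symmetry, the other jumps form a martingale, with variance at most $C\lambda^{2-\alpha}\E A_t$. Doob's inequality gives the first bound. Stopping when $A$ reaches $\lambda^\alpha$, we deduce
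\[
\PP(N_t^*>\lambda)\leq C\lambda^{-\alpha}\E(A_t\wedge\lambda^\alpha)+\PP(A_t>\lambda^\alpha).
\]
The second bound follows by integration against $p\lambda^{p-1}d\lambda$.

(ii) We may take $j=0$ and condition on $\F_0$. If $\alpha\geq1$, we choose $p=\alpha/2\in[1/2,1)$ and obtain from (i)
\[
\E(1\wedge e_0)\leq\E e_0^p\leq Cn^{-p}+C\,\E\sup_{u\leq1/n}|X_u-X_0|^p\leq Cn^{-1/2}.
\]
If $\alpha<1$, let $V=n^{1/\alpha}\sum_{u\leq1/n}|\Delta L_u|$ and $W=V/(1+|\xi_0|)$. By scaling, Proposition \ref{P:noise} (ii) applies to these variables. We have $\sup_{u\leq1/n}|X_u-X_0|\leq K(n^{-1}+n^{-1/\alpha}V)$ and $1+|\eta_0|\geq(1+|\xi_0|)/K$, so that
\[
\frac{e_0}{1+|\eta_0|}\leq CW\big(n^{-1}+n^{-1/\alpha}V\big).
\]
Outside the event $\{V>n^{1/(2\alpha)}\}$, which has probability at most $Cn^{-1/2}$, the right-hand side is at most $CW(n^{-1}+n^{-1/(2\alpha)})$. We conclude from $1\wedge x\leq x^p$ with $p=\max(\alpha,1/2)<1$.

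\subsection{Proof of Theorem \ref{T:convex}}

We follow the usual argument for convex contrasts \cite{HP}. Let $\Gamma(A)=\sum_{j\in I}\rho(z_j-Ay_j)$ and $\pi_0=\PP(|L_1|\leq1)>0$. The variables $\psi(\eta_j)$ and $\one_{|\xi_j|\leq1}-\pi_0$ are bounded, and they are centred given $\F_{t_j}$. Inserting the indicators $\one_{|y_j|\leq M}$ and computing second moments, we get
\[
\sum_{j\in I}\psi(\eta_j)y_j^T=O_P(\sqrt m),\qquad\sum_{j\in I}(\one_{|\xi_j|\leq1}-\pi_0)y_jy_j^T=O_P(\sqrt m).
\]
With \eqref{E:condA} and \eqref{E:condB}, the first bound gives $\nabla\Gamma(0)=O_P(\sqrt m)$.

If $|\xi_j|\leq1$, then $|\eta_j|\leq K$. Since $|\psi(z)|$ is a strictly increasing function of $|z|$, it follows from \eqref{E:condB} that all but $O_P(\sqrt m)$ of the indices $j\in I$ with $|\xi_j|\leq1$ satisfy $|z_j|\leq K+1$. Moreover $\nabla^2\rho\geq c\,Id$ on the ball of radius $K+2$, and $\nabla^2\rho\geq0$ everywhere. Therefore, uniformly over $\|A\|\leq1/\max_{j\in I}|y_j|$,
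\[
\Gamma(A)-\Gamma(0)\geq-O_P(\sqrt m)\|A\|+c\big(m\lambda_n-O_P(\sqrt m)\big)\|A\|^2 .
\]
For $M$ and $n$ large, with probability arbitrarily close to one, the right-hand side is positive on the sphere $\|A\|=M/\sqrt m$. By convexity, all the minimizers then lie inside this sphere.

\subsection{Proof of Theorem \ref{T:occ}}

Conditioning on $\F_0$ and translating, we assume that $X_0=0$. Let $\Lambda=-(-\partial_x^2)^{\alpha/2}$. The generator of $X$ is $\mathcal Af=bf'+\varsigma\Lambda f$, where $\varsigma=c|\sigma|^\alpha$ is Lipschitz and bounded above and below. Let $\chi$ be a smooth probability density supported in $[a+\frac13,a+\frac23]$, and set
\[
\chi_h=h^{-1}\chi(\cdot/h),\qquad A_t=\int_0^t\chi_h(X_u)\,du .
\]
We first prove that
\begin{equation}\label{E:occ}
\lim_{\epsilon\to0}\limsup_n\sup_{\mathcal X}\PP(A_{T_1/2}<\epsilon\tau/h)=0 .
\end{equation}

Let $S_r$ be the exit time of $(-r,r)$. A jump of $L$ larger than $2Kr$ forces the exit, so $S_r$ is bounded by an exponential variable with mean $Cr^\alpha$. Let $f\geq0$ be smooth, with growth of order less than $\alpha$, and suppose that $\mathcal Af\leq C\chi_h+B$ on $[-r,r]$ for some $B\geq0$. We apply It\^o's formula and Fatou's lemma, stopping at $S_r$ or when $A$ reaches $\epsilon\tau/h$. This gives
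\begin{equation}\label{E:super}
\PP(A_{T_1/2}<\epsilon\tau/h)\leq\frac{Cr^\alpha}{T_1}+\frac{f(0)+C\epsilon\tau/h+CBr^\alpha}{\inf_{|x|\geq r}f(x)} .
\end{equation}
We build $f$ from the fundamental solution of $\Lambda$, as in Tanaka's formula \cite{SY}. The identities for $\Lambda$ used below hold in the sense of distributions and follow by Fourier transform.

\step{Case $\alpha>1$.} Fix $\beta$ with $\alpha-1<\beta<\min(1,2\alpha-2)$. We have $\Lambda|x|^{\alpha-1}=c_0\delta_0$ and $\Lambda|x|^\beta=c_\beta|x|^{\beta-\alpha}$, with $c_0,c_\beta>0$. Set
\[
\phi(x)=|x|^{\alpha-1}-\tfrac12(|x|\wedge1)^\beta\geq\tfrac12|x|^{\alpha-1},\qquad f=\phi*\chi_h .
\]
The truncation changes $\Lambda|x|^\beta$ by a bounded function on $[-\frac12,\frac12]$, and $|\phi'(x)|\leq C|x|^{\alpha-2}$. For $|x|\leq r\leq1/4$ and $n$ large, we thus have
\[
\mathcal Af(x)\leq C\chi_h(x)+\int_{|y|\leq2r}\big(C|y|^{\alpha-2}+C-c|y|^{\beta-\alpha}\big)\chi_h(x-y)\,dy .
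\]
Since $\beta-\alpha<\alpha-2<0$, the integrand is non-positive if $r$ is small, and we may take $B=0$. Furthermore $\tau=h$, $f(0)\leq Ch^{\alpha-1}$ and $f\geq cr^{\alpha-1}$ outside $(-r,r)$. We obtain \eqref{E:occ} from \eqref{E:super} by letting $n\to\infty$, then $\epsilon\to0$, then $r\to0$.

\step{Case $\alpha=1$.} We have $\Lambda\ln|x|=\pi\delta_0$ and $\Lambda\operatorname{sgn}=-\frac2\pi\operatorname{pv}\frac1x$. Set
\[
F=\Big(\ln|\cdot|+\frac{\pi b(0)}{2\varsigma(0)}\operatorname{sgn}\Big)*\chi,\qquad f(x)=F(x/h)-\inf F .
\]
The principal values cancel in $b(0)F'+\varsigma(0)\Lambda F$, which is therefore a bounded multiple of $\chi$. Moreover $F(y)=\ln(1+|y|)+O(1)$ and $|F'(y)|+|\Lambda F(y)|\leq C/(1+|y|)$. With $s'=\min(s,1)$, we deduce for $|x|\leq1$
\[
\mathcal Af(x)\leq C\chi_h(x)+C\frac{|x|^{s'}}{h+|x|}\leq C\chi_h(x)+Ch^{s'-1}.
\]
We take $r=h^{1-s'/2}$ and $B=Ch^{s'-1}$. Then $Br\to0$, $f(0)\leq C$, and $f\geq c\ln n$ outside $(-r,r)$. As $\tau/h=\ln n$, the right-hand side of \eqref{E:super} is at most $C\epsilon+o(1)$, and \eqref{E:occ} follows.

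\step{Discretization.} If $A_{T_1/2}\geq\epsilon\tau/h$, then $X$ spends a time at least $c\epsilon\tau$ in $J=h[a+\frac13,a+\frac23]$ before $T_1/2$. It therefore visits $J$ during at least $c\epsilon m$ distinct steps $[t_j,t_{j+1})$. Consider the time of first visit within each of the first $\lceil c\epsilon m\rceil$ such steps. These are stopping times. By Proposition \ref{P:approx} (i), given the past of such a time, the probability that $X$ ends the step outside $h[a,a+1]$ is at most $C/(nh^\alpha)$, which tends to zero. The expected number of these failures is thus $o(m)$. Hence $\mathcal N_n\geq c\epsilon m/2$ on $\{A_{T_1/2}\geq\epsilon\tau/h\}$, up to an event of probability $o(1)$.

\subsection{Proof of Theorem \ref{T:upper}}

The second statement follows from the first one by letting $T\to1$. To prove the first one, we shift the process at time $t_i$. We may then assume that $i=0$ and $t=\vartheta/n$, and that observations are available up to time $1-T$.

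\step{1. Approximation by a smooth flow.} Let $\tilde b$ be the Taylor polynomial of degree $\ell$ of $b$ at $X_0$, multiplied by a smooth cut-off function equal to one on the unit ball centred at $X_0$. This function is $\F_0$-measurable, each of its derivatives is bounded by a constant, and
\[
|b(x)-\tilde b(x)|\leq C|x-X_0|^s,\qquad x\in\R^d .
\]
Let $\Phi$ be the flow of $\tilde b$. For $v\leq u\leq w\leq v+1$, write $N_{v,u}=\int_v^u\sigma(X_{r-})dL_r$. Gronwall's lemma gives
\begin{equation}\label{E:gronwall}
\sup_{u\in[v,w]}|X_u-\Phi_{u-v}(X_v)-N_{v,u}|\leq C(w-v)\sup_{u\in[v,w]}\big(|X_u-X_0|^s+|N_{v,u}|\big).
\end{equation}
We introduce
\[
g(x)=n(\Phi_{1/n}(x)-x)=\int_0^1\tilde b(\Phi_{v/n}(x))\,dv,
\]
whose derivatives are bounded uniformly in $n$, and its Taylor polynomial $Q^*$ of degree $\ell$ at $X_0$. Then $|g(x)-Q^*(x)|\leq C_Mh^s$ if $|x-X_0|\leq Mh$.

In steps 2 and 3 we consider cases (T) and (R), and we check the assumptions of Theorem \ref{T:convex} for $z_j=z_j(Q^*)$.

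\step{2. Proof of \eqref{E:condB}.} Let $B_M$ be the set of indices $j\in I$ such that $|X_u-X_0|>Mh$ for some $u\in[t_j,t_{j+1}]$. For $j\in I\setminus B_M$, we get from \eqref{E:gronwall} and \eqref{E:balance}
\[
|z_j-\eta_j|\leq C_Mn^{1/\alpha-1}h^s+Ce_j\leq C_Mm^{-1/2}+Ce_j .
\]
Using \eqref{E:psi}, it follows that
\[
\sum_{j\in I}|\psi(z_j)-\psi(\eta_j)|\leq2|B_M|+C_M\sqrt m+C\sum_{j\in I}1\wedge\frac{e_j}{1+|\eta_j|}.
\]
By Proposition \ref{P:approx} (ii), the last sum has expectation at most $Cm/\sqrt n\leq C\sqrt m$. It remains to bound $|B_M|$.

In case (T), we have $\sup_{u\leq m/n}|X_u-X_0|=O_P(\tau^{1/\bar\alpha})=O_P(h)$. So $B_M$ is empty with probability arbitrarily close to one if $M$ is large.

In case (R), we take $M=2\ell+2$. Proposition \ref{P:approx} (i) gives $\E|B_M|\leq Cm/(nh^\alpha)$. By \eqref{E:balance}, this is $O(\sqrt m)$ provided that $h^{s+\alpha}\geq n^{-1/\alpha}$. The latter holds for $n$ large because $(s+\alpha)(2-\alpha)<2s+1$.

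\step{3. Proof of \eqref{E:condA}.} In case (R), we take $y_j=(((X_{t_j}-X_0)/h)^k)_{0\leq k\leq\ell}$, which is bounded for $j\in I$. Suppose that $|I_k|\geq\epsilon m$ for every $k$. We can then form at least $\epsilon m$ disjoint groups of indices, with one element in each $I_k$. Each group gives a Vandermonde matrix whose nodes are bounded and at mutual distance at least one. Hence $\lambda_n\geq c\epsilon$, and \eqref{E:condA} follows from Theorem \ref{T:occ}.

In case (T), let $\bar\tau=m/n\sim\tau$ and let $\bar x$ be the Taylor polynomial of degree $q$ of $u\mapsto\Phi_u(X_0)$ at $u=0$. For $v\in[0,1]$, set
\[
Y_v=\bar\tau^{-1/\alpha}\sigma(X_0)^{-1}\big(X_{\bar\tau v}-\bar x(\bar\tau v)\big),\qquad L'_v=\bar\tau^{-1/\alpha}L_{\bar\tau v}.
\]
The process $L'$ has the law of $L$. From \eqref{E:gronwall} and Proposition \ref{P:approx} (i),
\[
\sup_{v\leq1}|Y_v-L'_v|=O_P\big(\tau^{1-1/\alpha}h^s+\tau+\tau^{q+1-1/\alpha}+h\big),
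\]
where the last term comes from freezing $\sigma$ at $X_0$. This is $o_P(1)$, since $q+1>1/\alpha$ and since $\tau^{1-1/\alpha}h^s=(n\tau)^{1/2-1/\alpha}$ by \eqref{E:balance}.

Let $\Pi$ be the vector of the $p=\dim\mathcal P$ monomials that span $\mathcal P$. By the invariance under \eqref{E:shear}, the components of
\[
(u,x)\mapsto\Pi\big(u/\bar\tau,\ \bar\tau^{-1/\alpha}\sigma(X_0)^{-1}(x-\bar x(u))\big)
\]
form a basis of $\mathcal P$. Its value at $(t_j,X_{t_j})$ is $y_j=\Pi(j/m,Y_{j/m})$. We deduce that $\max_{j\in I}|y_j|=O_P(1)$ and that $m^{-1}\sum_{j\in I}y_jy_j^T$ converges in law to $\int_0^1\Pi\Pi^T(v,L_v)\,dv$, along any sequence of solutions. The determinant of this limit is
\[
\frac1{p!}\int_{[0,1]^p}\det\big(\Pi(v_1,L_{v_1}),\dots,\Pi(v_p,L_{v_p})\big)^2dv_1\cdots dv_p .
\]
The map $(v_k,x_k)_{k\leq p}\mapsto\det(\Pi(v_1,x_1),\dots,\Pi(v_p,x_p))$ is a non-zero polynomial, and $(L_{v_1},\dots,L_{v_p})$ has a density when the $v_k$ are positive and distinct. The integral is therefore almost surely positive, which proves \eqref{E:condA}.

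\step{4. Conclusion.} In cases (T) and (R), we expand $n^{1/\alpha-1}(Q-Q^*)$ in the basis of step 3, with coefficient matrix $A$. Then $z_j(Q)=z_j-Ay_j$. Theorem \ref{T:convex} and \eqref{E:balance} give, for $j\leq\ell$,
\[
\hat g_j-Q^*(X_{t_j})=O_P(n^{1-1/\alpha}m^{-1/2})=O_P(r_n).
\]
Here we used that $y_j=O_P(1)$ for these indices, as $\sup_{u\leq(\ell+1)/n}|X_u-X_0|=O_P(h)$ by \eqref{E:order}. The same bound yields
\begin{equation}\label{E:fit}
\hat g_j=g(X_{t_j})+O_P(r_n),\qquad0\leq j\leq\ell .
\end{equation}
In case (S), \eqref{E:gronwall} gives directly $n\Delta^n_jX=g(X_{t_j})+O_P(n^{-s}+n^{1-1/\alpha})$. Since $s\leq1/\alpha-1$, \eqref{E:fit} holds again.

Finally, in the three cases, \eqref{E:gronwall} and \eqref{E:order} show that
\[
\sup_{u\leq(\ell+1)/n}|X_u-\Phi_u(X_0)|=O_P(n^{-1/\alpha}+h^s/n)=O_P(r_n).
\]
Let $f(u)=\tilde b(\Phi_u(X_0))$, so that $g(\Phi_{t_j}(X_0))=\int_j^{j+1}f(v/n)\,dv$. Using \eqref{E:fit}, a Taylor expansion of $f$ and \eqref{E:weights}, we obtain
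\[
\hat\beta_t=\sum_{j=0}^\ell c_j(\vartheta)\int_j^{j+1}f(v/n)\,dv+O_P(r_n)=f(t)+O(n^{-\ell-1})+O_P(r_n).
\]
We have $n^{-\ell-1}\leq h^s$ and $f(t)=\tilde b(X_t)+O_P(r_n)=b(X_t)+O_P(r_n)$. The theorem is proved.

\subsection{A family of drifts}\label{Ss:family}

In the rest of the paper, $X_0=0$, $\sigma=Id$, and $\ee$ is the first vector of the canonical basis. In cases (T) and (R), we keep $h$ and $\tau$ and we set $d'=d$. In case (S), we set $d'=1$ and we redefine $h=\tau=\kappa/n$, where $1/\kappa$ is an integer to be chosen later.

For $k\in\mathbb Z^{d'}$, the cell $B_k$ is the set of points whose first $d'$ coordinates lie in $h(k+[0,1)^{d'})$. Its core $B'_k$ is defined in the same way with $h(k+[\frac3{16},\frac5{16}]^{d'})$. Let $\chi$ be a smooth function with compact support in $(0,1)^{d'}$, such that $|\chi|\leq1$, $\int\chi=0$ and $\chi=1$ on $[\frac18,\frac38]^{d'}$. For $\omega\in\{-1,1\}^{\mathbb Z^{d'}}$, we define
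\[
b_\omega(x)=\frac{\ee}{1+\epsilon\sum_k\omega_k\chi_k(x)},\qquad\chi_k(x)=\chi\Big(\frac{(x^1,\dots,x^{d'})}{h}-k\Big),\qquad\epsilon=\delta h^s .
\]
We have $|b_\omega-\ee|\leq2\epsilon$ and $\|\nabla^jb_\omega\|\leq C_j\epsilon h^{-j}$ for $j\geq1$. Assumption \ref{A:coef} is thus satisfied if $\delta>0$ is small. The solution of \eqref{E:sde} with drift $b_\omega$ is unique and Markov. We denote by $P_\omega$ the law of the observations, by $p_\omega(x)$ the transition from $x$ over one step, and by $\omega^k$ the sequence $\omega$ with its $k$-th sign reversed.

Let $\pi$ be the Lebesgue measure on $[0,1)$. In cases (T) and (R), $\pi$ may also be the uniform distribution on $\{t_0,\dots,t_{n-1}\}$. We introduce the observable quantities
\[
\bar X_t=X_{t_i}+(t-t_i)\ee\quad\text{for }t\in[t_i,t_{i+1}),\qquad w_k=\int\one_{\bar X_t\in B'_k}\,\pi(dt).
\]
Since $|X_t-\bar X_t|\leq2\epsilon/n+|L_t-L_{t_i}|$, we have, uniformly in $t$ and $\omega$,
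\begin{equation}\label{E:pred}
|X_t-\bar X_t|=o_P(h).
\end{equation}

The first lemma says that the trajectory spreads over many cells.

\begin{lem}\label{L:spread}
There exist $c_0,M>0$, independent of $\delta$ and $\kappa$, such that for $n$ large and all $\omega$,
\[
\E_\omega\sum_k(w_k\wedge M\tau)\geq c_0 .
\]
\end{lem}

\begin{proof}
Let $w_{k,i}$ be the contribution of the step $[t_i,t_{i+1})$ to $w_k$, and let $u_i=\sum_kw_{k,i}$. The variable $u_i$ is $\F_{t_i}$-measurable. We first claim that $\E_\omega u_i\geq c/n$ if $t_i\geq h^\alpha$.

In case (S), the distance covered by $\bar X$ in one step is an integer multiple of $h$, so $u_i=1/(8n)$. In the other cases, for $t\in[t_i,t_{i+1})$,
\[
\bar X_t=X_{t_i-h^\alpha}+(t-t_i+h^\alpha)\ee+(L_{t_i}-L_{t_i-h^\alpha})+O(\epsilon h^\alpha).
\]
The remainder is $o(h)$, because $\alpha(1+s)>1$ implies $s+\alpha>1$. The increment of $L$ is independent of $X_{t_i-h^\alpha}$ and has the law of $hL_1$. As $\varphi$ is bounded below on compact sets, $\bar X_t$ lies in a core with probability at least $c$. This proves the claim.

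We now construct $T_0\in(0,1/2]$ and events $G_i$ such that
\begin{equation}\label{E:good}
\PP_\omega(G_i\mid\F_{t_i})\geq\tfrac12\quad\text{for }t_i\leq T_0,\qquad\sum_{t_i\leq T_0}\one_{G_i}w_{k,i}\leq M\tau\quad\text{for all }k .
\end{equation}
The lemma will follow, since then $\sum_k(w_k\wedge M\tau)\geq\sum_{t_i\leq T_0}\one_{G_i}u_i$.

\step{Case $\alpha<1$.} Here $\tau=h$. The tail bound of Proposition \ref{P:noise} (ii), scaling and the Borel-Cantelli lemma along $u=2^{-j}$ show that $L_u/u\to0$ almost surely as $u\to0$. For $T_0$ small, the event
\[
G_i=\{|L_{t_i+u}-L_{t_i}|\leq u/4\text{ for all }u\leq T_0\}
\]
thus has probability at least $1/2$, and it is independent of $\F_{t_i}$. On $G_i$ we have $X^1_{t_j}-X^1_{t_i}\geq(t_j-t_i)/2$ for $t_i\leq t_j\leq T_0$. If the steps $i$ and $j$ contribute to the same $w_k$, then $|X^1_{t_j}-X^1_{t_i}|\leq h+1/n$. Considering the first non-zero term, we see that the sum in \eqref{E:good} has at most $2nh+3$ non-zero terms. Each of them is at most $\min(h,1/n)$, so \eqref{E:good} holds with $M=5$.

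\step{Case $\alpha\geq1$.} We use a Duhamel argument, as in \cite{BJ}. Let $f=f_0(\cdot/h)$, where $f_0\geq0$ is smooth, compactly supported and equal to one on the ball of radius $2\sqrt d$. Set $a(u)=\sup_{x,y}\E_xf(X_u-y)$, where $\E_x$ refers to the solution with drift $b_\omega$ started at $x$. If $(T_u)$ is the semigroup of $L_u+u\ee$, It\^o's formula gives
\[
\E_xf(X_u-y)=T_uf(x-y)+\int_0^u\E_x\big[(b_\omega(X_v)-\ee)\cdot\nabla T_{u-v}f(X_v-y)\big]dv .
\]
Since $\varphi$ and $\nabla\varphi$ are bounded and $\alpha\geq1$, the first term and the integral over $[0,u/2]$ are at most $Ch^du^{-d/\alpha}$ for $u\leq1$. For $v\geq u/2$, we have
\[
\E_x|\nabla T_{u-v}f(X_v-y)|\leq Ca(v)\min\big((u-v)^{-1/\alpha},h^{-1}\big).
\]
The first bound follows from the integrability of $\nabla\varphi$. The second one holds because $h|\nabla f|$ is bounded by a constant times a finite sum of translates of $f$. The finite quantity $a^*=\sup_{u\leq1}u^{d/\alpha}a(u)$ therefore satisfies $a^*\leq Ch^d+C\epsilon\ln(1/h)\,a^*$. Hence $a^*\leq Ch^d$ for $n$ large.

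Let $\nu_i$ be the number of $j\in[i,n]$ such that $|X_{t_j}-X_{t_i}|\leq2\sqrt d\,h$. We obtain
\[
\E_\omega(\nu_i\mid\F_{t_i})\leq1+Cn\int_0^1\min(1,h^du^{-d/\alpha})\,du\leq Cn\tau,
\]
since the integral is of order $h^\alpha$ if $d\geq2$, of order $h$ if $d=1<\alpha$, and of order $h\ln n$ if $d=\alpha=1$. We take $T_0=1/2$ and $G_i=\{\nu_i\leq Mn\tau\}$ with $M$ large. If two steps $i<j$ contribute to the same $w_k$, then $j$ is counted in $\nu_i$. The sum in \eqref{E:good} thus has at most $Mn\tau$ non-zero terms, each at most $1/n$.
\end{proof}

The second lemma compares the exact transitions. We write $\KL$ for the Kullback-Leibler divergence and $\TV(P,P')=\sup_A|P(A)-P'(A)|$. Local bounds of this kind, followed by tensorization, are used by Cl\'ement \cite{Cl} to study discretization schemes by Malliavin calculus. Our argument relies instead on a conditionally Gaussian structure of the noise, an idea used by Zhang \cite{Zh} for gradient estimates.

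\begin{lem}\label{L:trans}
For $n$ large and for all $x$ and $\omega$,
\begin{align}
\sum_k\KL\big(p_\omega(x),p_{\omega^k}(x)\big)&\leq C\epsilon^2n^{2/\alpha-2}&&\text{in cases (T) and (R)},\label{E:KL}\\
\sum_k\TV\big(p_\omega(x),p_{\omega^k}(x)\big)&\leq3&&\text{in case (S)}.\label{E:TV}
\end{align}
\end{lem}

\begin{proof}
We rescale Proposition \ref{P:noise} (i) to $[0,1/n]$, keeping the notation $L_u=R_u\zeta+\tilde L_u$. The covariance of $\zeta$ is now $\Sigma_n=n^{-2/\alpha}\Sigma$. As $\KL$ and $\TV$ are jointly convex, it is enough to bound the expected divergences between the conditional laws given $\mathcal G$.

\step{1. A change of variables.} Fix $k$ and condition on $\mathcal G$. Let $X(\zeta)$ and $X'(\zeta)$ be the solutions started at $x$, with drifts $b=b_\omega$ and $b'=b_{\omega^k}$. Denote by $F(\zeta)$ and $F'(\zeta)$ their values at time $1/n$. Set
\[
\lambda=\frac{\epsilon}{nh}\to0,\qquad\varrho_k=n\int_0^{1/n}\one_{X_u(\zeta)\in B_k}\,du,\qquad\text{so that}\quad\sum_k\varrho_k=1 .
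\]
The Jacobian $J_u=\partial_\zeta X_u$ solves $J_u=R_u+\int_0^u\nabla b(X_v)J_v\,dv$. Hence $\|J_u\|\leq C$ and $\|DF-Id\|\leq C\lambda\leq1/2$, and the same bounds hold for $X'$ and $F'$. So $F$ and $F'$ are diffeomorphisms with $2$-Lipschitz inverses. We write $G=(F')^{-1}\circ F$ and $H(\zeta)=G(\zeta)-\zeta$.

The drifts differ only on $B_k$, by at most $C\epsilon$. Gronwall's lemma gives $\sup_u|X_u(\zeta)-X'_u(\zeta)|\leq C\epsilon\varrho_k/n$, and consequently
\begin{equation}\label{E:H}
|H|\leq2|F-F'|\leq C\epsilon\varrho_k/n .
\end{equation}
It follows that $\sup_u|X_u(\zeta)-X'_u(G(\zeta))|\leq C\epsilon\varrho_k/n$. Using $\|\nabla b-\nabla b'\|\leq C\epsilon h^{-1}\one_{B_k}$ and $\|\nabla^2b'\|\leq C\epsilon h^{-2}$, we get
\[
\int_0^{1/n}\big\|\nabla b(X_u(\zeta))-\nabla b'(X'_u(G(\zeta)))\big\|\,du\leq C(\lambda+\lambda^2)\varrho_k .
\]
Comparing the equations of the two Jacobians, we obtain $\|DF(\zeta)-DF'(G(\zeta))\|\leq C\lambda\varrho_k$. Since $DG=DF'(G)^{-1}DF$, this gives
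\begin{equation}\label{E:DH}
\|DH\|\leq C\lambda\varrho_k .
\end{equation}
Let $\mathcal L_k$ be the ratio of the conditional density of $F'(\zeta)$ to that of $F(\zeta)$, evaluated at $F(\zeta)$. By change of variables,
\begin{equation}\label{E:LR}
-\ln\mathcal L_k=H^T\Sigma_n^{-1}\zeta+\tfrac12H^T\Sigma_n^{-1}H-\ln\det(Id+DH).
\end{equation}

\step{2. Proof of \eqref{E:KL}.} The conditional divergence is $\E(-\ln\mathcal L_k\mid\mathcal G)$. The function $H$ is bounded with bounded derivative, so Gaussian integration by parts gives $\E(H^T\Sigma_n^{-1}\zeta\mid\mathcal G)=\E(\operatorname{tr}DH\mid\mathcal G)$. Moreover $|\operatorname{tr}DH-\ln\det(Id+DH)|\leq C\|DH\|^2$. With \eqref{E:H} and \eqref{E:DH}, we find
\[
\KL\big(p_\omega(x),p_{\omega^k}(x)\big)\leq C\frac{\epsilon^2}{n^2}\,\E\big[\varrho_k^2\big(n^{2/\alpha}\|\Sigma^{-1}\|+h^{-2}\big)\big].
\]
We conclude from $\sum_k\varrho_k^2\leq1$ and $h\geq n^{-1/\alpha}$.

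\step{3. Proof of \eqref{E:TV}.} We have $\TV(p_\omega(x),p_{\omega^k}(x))\leq\E(1-\mathcal L_k)_+\leq\E(1\wedge|\ln\mathcal L_k|)$. Here $\alpha<1$ and the drifts depend only on the first coordinate. Let $\phi_\omega(y)=\int_0^ydv/b^1_\omega(v)$. Then $|\phi'_\omega-1|\leq\epsilon$. Since $\int\chi=0$, the functions $\phi_\omega$ and $\phi_{\omega^k}$ coincide outside $[kh,(k+1)h)$. With $V_n=\sum_{u\leq1/n}|\Delta L_u|$, the chain rule for functions of finite variation gives
\[
\Big|\phi_\omega(X^1_{1/n})-\phi_\omega(x^1)-\frac1n-L^1_{1/n}\Big|\leq\epsilon V_n ,
\]
and the same holds for $\phi_{\omega^k}$ and $X'$. If neither $x$ nor $X_{1/n}$ belongs to $B_k$, we deduce that $\phi_{\omega^k}$ takes values at distance at most $2\epsilon V_n$ at the first coordinates of $F$ and $F'$. The other coordinates of $F$ and $F'$ coincide. Hence $|H|\leq2|F-F'|\leq8\epsilon V_n$. By \eqref{E:DH} and \eqref{E:LR}, for all but two values of $k$,
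\[
|\ln\mathcal L_k|\leq\Xi_n:=C\Big(\epsilon V_n\|\Sigma_n^{-1}\|^{1/2}|\Sigma_n^{-1/2}\zeta|+\epsilon^2V_n^2\|\Sigma_n^{-1}\|+\lambda\Big).
\]
The variable $\Xi_n$ does not depend on $x$ or $\omega$, and by scaling it tends to zero in probability. Furthermore, $\mathcal L_k=1$ if $\varrho_k=0$. If $\mathcal N$ is the number of cells visited by $X$ during the step, the sum in \eqref{E:TV} is therefore at most $2+\E[\mathcal N(1\wedge\Xi_n)]$.

To bound $\mathcal N$, we cut the step each time $X^1$ has moved by at least $h$ since the previous cut. Between two cuts, $X$ visits at most three cells. Each cut uses up an amount at least $h$ of $\int_0^{1/n}|b(X_u)|du+\sum_{u\leq1/n}(|\Delta L_u|\wedge h)$. Thus
\[
\mathcal N\leq3\Big(1+\frac2\kappa+\sum_{u\leq1/n}\frac{|\Delta L_u|}{h}\wedge1\Big).
\]
The last sum has mean and variance of order $1/(nh^\alpha)\to0$. So $\E\mathcal N^2$ is bounded for fixed $\kappa$, and the Cauchy-Schwarz inequality gives $\E[\mathcal N(1\wedge\Xi_n)]\to0$.
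\end{proof}

\subsection{Proof of Theorem \ref{T:lower}}

We use a weighted form of Assouad's argument (see \cite{Ts}). Let $\mathbf E$ be the expectation over independent uniform signs $\omega_k$. Given an estimator $\tilde\beta$, set $\tilde\omega_t=1$ if $\tilde\beta^1_t<1$ and $\tilde\omega_t=-1$ otherwise.

If $\bar X_t\in B'_k$ and $|X_t-\bar X_t|\leq h/16$, then $b^1_\omega(X_t)=1/(1+\epsilon\omega_k)$. If in addition $\tilde\omega_t\neq\omega_k$, then $|\tilde\beta_t-b_\omega(X_t)|>\epsilon/3$. With \eqref{E:pred}, we deduce
\begin{align}
\sup_\omega\int\PP_\omega\big(|\tilde\beta_t-b_\omega(X_t)|>\epsilon/3\big)\pi(dt)
&\geq\mathbf E\sum_k\E_\omega\int\one_{\bar X_t\in B'_k,\ \tilde\omega_t\neq\omega_k}\,\pi(dt)-o(1)\nonumber\\
&\geq\frac12\,\mathbf E\sum_k\int(w_k\wedge M\tau)\,d(P_\omega\wedge P_{\omega^k})-o(1).\label{E:assouad}
\end{align}
For the second inequality we paired $\omega$ with $\omega^k$: the two integrals over $t$ are functions of the observations, and their sum is $w_k$.

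\step{Cases (T) and (R).} For non-negative numbers $p,p'$, we have $p\wedge p'\geq p/4-(\sqrt p-\sqrt{p'})^2$. Moreover the squared Hellinger distance is bounded by $\KL$. Hence
\[
\sum_k\int(w_k\wedge M\tau)\,d(P_\omega\wedge P_{\omega^k})\geq\frac14\E_\omega\sum_k(w_k\wedge M\tau)-M\tau\sum_k\KL(P_\omega,P_{\omega^k}).
\]
The chain rule for $\KL$, together with \eqref{E:KL} and \eqref{E:balance}, gives
\[
\tau\sum_k\KL(P_\omega,P_{\omega^k})\leq C\tau\epsilon^2n^{2/\alpha-1}=C\delta^2 .
\]
By Lemma \ref{L:spread}, the sum in \eqref{E:assouad} is at least $c_0/4-CM\delta^2$. This exceeds $c_0/8$ if $\delta$ is small. Since $\epsilon=\delta r_n$, the result follows for both choices of $\pi$.

\step{Case (S).} Coupling the two chains step by step, we get
\[
\TV(P_\omega,P_{\omega^k})\leq\sum_{i=0}^{n-1}\E_\omega\TV\big(p_\omega(X_{t_i}),p_{\omega^k}(X_{t_i})\big).
\]
By \eqref{E:TV}, $\sum_k\TV(P_\omega,P_{\omega^k})\leq3n$. Using Lemma \ref{L:spread} and $\tau=\kappa/n$, we obtain
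\[
\sum_k\int(w_k\wedge M\tau)\,d(P_\omega\wedge P_{\omega^k})\geq c_0-M\tau\sum_k\TV(P_\omega,P_{\omega^k})\geq c_0-3M\kappa .
\]
This exceeds $c_0/2$ if $\kappa$ is small. Since $\epsilon=\delta\kappa^sr_n$, the proof is complete.

\end{document}
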